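\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\setminus}{{\smallsetminus}}

\begin{document}

\title{The Thurston Norm is an Unsigned Stable Length.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Irmer showed that the signed stable length of an element of the Torelli group, acting on a graph of homologous curves, is half the Chillingworth class. Here the unsigned stable length is compared with the Thurston norm of the mapping torus. On a graph of multicurves the two are equal, for every mapping class fixing the homology class, and Irmer's theorem is recovered by counting edges with sign. On Irmer's graph, half the norm is a lower bound that can be strict. It is shown to be the limit of the normalised stable lengths in an explicit sequence of finite covers.
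\end{abstract}

\section{Introduction}
Throughout, $S$ is a compact, connected, oriented surface with $\chi(S)<0$. The main cases are the closed surface $S_g$ and the surface $S_{g,1}$ with one boundary component, both of genus $g\geq 3$. Surfaces with more boundary components will occur as covers. Fix a mapping class $f$ of $S$ and a class $h\in H_1(S;\Z)$ with $f_*h=h$. When $f$ is in the Torelli group, every $h$ is allowed.\\

\textbf{Curve Graphs.} Following \cite{Irmer}, let $C(S;h)$ be the graph of isotopy classes of oriented nonseparating curves in the class $h$, two of which are adjacent if together they bound a subsurface of genus one. Write $d_C$ for distance in this graph, and define the \textit{stable length}
\[
\ell_C(f,h)=\inf_{v,\,n\geq 1}\frac{d_C(v,f^nv)}{n}.
\]
By the triangle inequality, $\ell_C(f^r,h)=r\ell_C(f,h)$ for $r\geq 1$. On a connected graph this is the usual limit. The graphs of $S_g$ and $S_{g,1}$ are connected, see \cite{HM} and \cite{Irmer}, but connectivity of $C(S;h)$ will not be used.\\

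An edge is directed according to the side on which its subsurface lies. The \textit{signed length} of a path is the number of edges it traverses forwards minus the number it traverses backwards. The theorem of \cite{Irmer} says that, for $\tau$ in the Torelli group, the signed length $\phi(\tau,h)$ of a path from $v$ to $\tau v$ is half the Chillingworth class of $\tau$ evaluated on $h$. On $S_g$ this holds mod $g-1$. The signs cause a great deal of cancellation; for example, $\phi$ vanishes on the whole Johnson kernel. The aim of this paper is to find out what is measured when the signs are dropped.\\

\textbf{Multicurve Graphs.} A \textit{multicurve} is a closed oriented 1-manifold in the interior of $S$ with no null homotopic component, and no two components that are parallel and oppositely oriented. Any closed oriented 1-manifold $\mu\subset \operatorname{int}S$ has a \textit{reduction} $\langle\mu\rangle$, the isotopy class of multicurves obtained by deleting null homotopic components and cancelling such pairs. A pair of pants $P\subset\operatorname{int}S$ is \textit{essential} if none of its boundary curves is null homotopic. Its boundary is oriented with $P$ on the left.\\

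The vertices of $\M(S;h)$ are the isotopy classes of multicurves in the class $h$. For each essential pair of pants $P$ disjoint from $m$ there is a directed edge from $m$ to $\langle m-\partial P\rangle$. Paths may traverse edges in either direction. Signed length, distance $d_\M$ and stable length $\ell_\M$ are defined as before. A genus one surface with two boundary curves is a union of two pairs of pants, so an edge of $C(S;h)$ gives two consecutive edges of $\M(S;h)$ with the same direction.\\

\textbf{Thurston Norm.} Let $M_f$ be the mapping torus of $f$. Let $x$ be the Thurston norm on $H_2(M_f;\R)$, and $e$ the Euler class of the planes tangent to the fibres. Intersection with a fibre is a map $w:H_2(M_f)\to H_1(S)$. Put
\begin{align*}
\Xi(f,h)&=\{\xi\in H_2(M_f;\Z): w(\xi)=h\},\\
x_f(h)&=\min\{x(\xi):\xi\in H_2(M_f;\R),\ w(\xi)=h\}.
\end{align*}
If $S$ has boundary, $\Xi(f,h)$ has a single element, and $x_f(h)$ is its norm. If $S$ is closed, $\Xi(f,h)$ is a coset of $\Z[S]$.\\

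A connection between these graphs and the Thurston norm is pointed out in \cite{Irmer}, where a path is made into a surface. In \cite{IrmerSurf}, distance in a related complex of multicurves is shown to be comparable to the least genus of a surface in $S\times\R$, with constants depending on $S$. The introduction of \cite{Irmer} also recalls a result of Calegari, which expresses the Gromov norm of an HNN extension of a free group as a translation length for stable commutator length. Bachman and Schleimer \cite{BS} bound translation distance in the curve complex by the complexity of an essential surface in $M_f$. We are not aware of an earlier exact formula, in terms of $x$, for a stable length on a graph of curves or multicurves.\\

\textbf{Finite Covers.} Let $S$ be $S_g$ or $S_{g,1}$, let $h$ be primitive, and let $c$ be a curve in the class $h$. Suppose $p:\tilde S\to S$ is a connected, finite, regular cover to which $f$ lifts. Let $k$ be the largest integer such that $p$ factors through the $k$-fold cyclic cover dual to $h$, and put $D=\deg(p)/k$. The curve $c$ has $k$ lifts to that cyclic cover. Let $\tilde h$ be the homology class of the preimage in $\tilde S$ of one of them, so that $p_*\tilde h=Dh$. Let $\tilde f$ be a lift of $f$ fixing $\tilde h$. In Subsection \ref{cyclic} it is checked that such a lift exists, and that $\ell_C(\tilde f,\tilde h)$ does not depend on these choices.\\

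The results can now be stated.

\begin{thm}\label{exact}
Let $f$ be any mapping class of $S$, and $h$ any class fixed by $f$.
\begin{enumerate}
\item The signed lengths of the paths in $\M(S;h)$ that join a vertex to its image under $f$ are the numbers $e(\xi)$ with $\xi\in\Xi(f,h)$. The least length of such a path with signed length $e(\xi)$ is $x(\xi)$.
\item $\ell_\M(f,h)=x_f(h)$. Moreover, there are a vertex $m$ and an integer $r\geq1$ such that
\[
d_\M(m,f^{rn}m)=rn\,x_f(h)\quad\text{for all }n\geq 1.
\]
One can take $r=1$ if $S$ has boundary, and $r\leq 2g-2$ if $S$ is closed of genus $g$. In particular the stable length is rational.
\end{enumerate}
\end{thm}

On the Torelli group $e(\xi)$ is the Chillingworth class, so part (1) contains the theorem of \cite{Irmer}; see Subsection \ref{recover}. It also accounts for the ambiguity on closed surfaces, as the choice of $\xi$ in its coset. When $S$ has boundary, a shortest path from a vertex to its image has $\frac12(x(\xi)+e(\xi))$ forward edges and $\frac12(x(\xi)-e(\xi))$ backward edges.\\

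The second theorem concerns the original graphs $C(S;h)$, and is the main result.

\begin{thm}\label{covers}
Let $S$ be $S_g$ or $S_{g,1}$ with $g\geq3$, and let $h$ be a primitive class fixed by $f$.
\begin{enumerate}
\item For every cover as above, including the trivial one,
\[
\frac{\ell_C(\tilde f,\tilde h)}{D}\geq \frac{x_f(h)}{2}.
\]
\item There are a constant $K$ and a finite set $\mathcal F$ of simple closed curves, none null homotopic, which depend only on $f$ and $h$ and have the following property. If $k\geq 2\log_2D+K$, and every curve in $\mathcal F$ has order at least $q$ in the deck group, then
\[
\frac{\ell_C(\tilde f,\tilde h)}{D}\leq \frac{x_f(h)}{2}+\frac Kq.
\]
\item Let $\tilde S_n$ be the mod $n$ homology cover of the mod $2$ homology cover of $S$, and let $\tilde f_n$, $\tilde h_n$, $D_n$ be the associated data. Then
\[
\frac{\ell_C(\tilde f_n,\tilde h_n)}{D_n}=\frac{x_f(h)}{2}+O(1/n).
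\]
\end{enumerate}
\end{thm}

So half the Thurston norm is the infimum of the normalised stable lengths over covers. For $\tau$ in the Torelli group of $S_{g,1}$, the two theorems give
\[
|\phi(\tau,h)|\leq \tfrac12x_\tau(h)\leq \ell_C(\tau,h).
\]
If $\tau$ is a pseudo-Anosov element of the Torelli group of $S_g$ or $S_{g,1}$, then $x_\tau$ is a norm, and $\ell_C(\tau,h)$ grows at least linearly in $h$. This includes the pseudo-Anosov elements of the Johnson kernel, where $\phi=0$.\\

One would like to have $\ell_C=\frac12x_f$ without passing to covers. This is false, even up to multiplicative and additive constants.

\begin{prop}\label{twist}
Let $s$ separate $S_g$ or $S_{g,1}$ into two pieces of positive genus. Suppose $h=h_1+h_2$ is primitive, where $h_1$ and $h_2$ are nonzero classes supported in different pieces. If $f=T_s^n$ is a power of the Dehn twist around $s$, then $x_f(h)=0$ and $\ell_C(f,h)\geq|n|$.
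\end{prop}

\textbf{Remark.} Passing to a further cyclic cover dual to $h$ increases $k$ and leaves $D$ unchanged. Part (2) of Theorem \ref{covers} therefore gives convergence along every residual tower of regular covers to which $f$ lifts, once each term is enlarged by a cyclic cover of logarithmic degree. We have not been able to remove this enlargement, and do not know whether the infimum is always attained.

\section{Acknowledgements}
The graphs $C(S;h)$, signed length and trace surfaces are taken from \cite{Irmer}. Reading a path off the essential saddles of a surface is an idea used in \cite{BS} and \cite{IrmerSurf}. Given this, Theorem \ref{exact} rests on the theorems of Thurston and Gabai quoted below. The exchange step in Lemma \ref{exchange} is the one behind Bouchet's delta-matroids \cite{Bouchet}. Trading multicurves for connected curves is in the spirit of \cite{HM}.

\section{Some Background on the Thurston Norm}
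For a closed oriented surface $\Sigma$, let $\chi_-(\Sigma)$ be the sum of $-\chi$ over the components that are not spheres. For a compact oriented 3-manifold $M$ and $\xi\in H_2(M;\Z)$, $x(\xi)$ is the least value of $\chi_-$ on closed embedded surfaces representing $\xi$. It is an even integer. Two theorems will be used.\\

\textbf{Thurston} (\cite{Thurston}, Theorems 1 and 2). The function $x$ extends to a seminorm on $H_2(M;\R)$. A seminorm that takes integer values on the integer lattice, such as $x/2$, is the maximum of finitely many integral linear forms. If every embedded sphere and torus is null homologous, $x$ is a norm.\\

\textbf{Gabai} (\cite{Gabai}, Corollary 6.18). If a continuous map from a closed oriented surface $\Sigma$ to $M$ represents $\xi$, then $x(\xi)\leq\chi_-(\Sigma)$.\\

Take $M_f=S\times[0,1]/(f(y),1)\sim(y,0)$. The intersection of a surface with a fibre is oriented as the boundary of the part of the surface just below the fibre. The Wang sequence is
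\[
0\to H_2(S)\to H_2(M_f)\xrightarrow{\,w\,}\ker(f_*-1)\to0 .
\]
For closed $S$, $e([S])=\chi(S)\neq0$. Hence in all cases $e$ is injective on $\Xi(f,h)$. If $f$ is a pseudo-Anosov class of $S_g$ or $S_{g,1}$, then $M_f$ is irreducible and atoroidal and its boundary is null homologous, so $x$ and $x_f$ are norms.\\

Let $X$ be a nowhere zero vector field on $S_{g,1}$, and $\omega_X$ the winding number with respect to $X$, \cite{Chill}. The \textit{Chillingworth class} of an element $\tau$ of the Torelli group takes the value $\omega_X(\tau c)-\omega_X(c)$ on $[c]$. Johnson \cite{Johnson} identified it with a contraction of the Johnson homomorphism. On $S_g$, $X$ is allowed one zero, and winding numbers are taken mod $2g-2$.

\section{Proof of Theorem \ref{exact}}

\subsection{Sweeps and trace surfaces}
A \textit{sweep} is a sequence $\mu_0,\ldots,\mu_N$ of closed oriented 1-manifolds in $\operatorname{int}S$ such that, as 1-cycles,
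\[
\mu_j=\mu_{j-1}+\epsilon_j\partial Q_j,\qquad \epsilon_j=\pm1.
\]
Here $Q_j\subset\operatorname{int}S$ is a disc, an annulus or a pair of pants whose interior misses $\mu_{j-1}$. Each boundary circle of $Q_j$ either cancels a component of $\mu_{j-1}$ or is disjoint from $\mu_{j-1}$.\\

Choose $0=t_0<t_1<\dots<t_{N+1}=1$. The pieces $\mu_j\times[t_j,t_{j+1}]$ and $\epsilon_jQ_j\times\{t_j\}$ form an embedded oriented surface in $S\times[0,1]$, the \textit{trace} of the sweep. If $\mu_N=f\mu_0$, the trace closes up to a surface $\Sigma\subset M_f$ with $w([\Sigma])=[\mu_0]$. We will freely replace $f$ by an isotopic homeomorphism, which does not change the fibred manifold $M_f$.

\begin{lem}\label{sweep}
The reductions of the terms of a sweep form a path in $\M(S;[\mu_0])$, with one edge for each $Q_j$ that is an essential pair of pants. If $\mu_N=f\mu_0$ and $\Sigma$ is the closed trace, this path has length at most $\chi_-(\Sigma)$ and signed length $e([\Sigma])$.
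\end{lem}
\begin{proof}
Suppose $Q_j$ is an essential pair of pants. After shrinking it slightly, it is disjoint from $\mu_{j-1}$ and $\mu_j$. So the step is an edge, and contributes $-\epsilon_j=\epsilon_j\chi(Q_j)$ to the signed length. Call all other steps \textit{trivial}. In a trivial step, $\partial Q_j$ consists of null homotopic circles and at most one pair of oppositely oriented parallel curves, so the reduction does not change.\\

Now let $\mu_N=f\mu_0$. The essential pairs of pants are disjoint subsurfaces of $\Sigma$. Since the fibre is $\pi_1$-injective, none of their boundary curves bounds a disc in $\Sigma$. There are therefore at most $\chi_-(\Sigma)$ of them.\\

The tangent vectors to the $\mu_j$ give a nowhere zero section of the planes tangent to the fibres, over the vertical pieces of $\Sigma$. By the Poincar\'e--Hopf theorem, the obstruction to extending it over $\epsilon_jQ_j$ is $\epsilon_j\chi(Q_j)$. Hence
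\[
e([\Sigma])=\sum_j\epsilon_j\chi(Q_j).
\]
It remains to see that the trivial steps contribute zero to this sum. Let $\delta(\mu)$ count the null homotopic components of $\mu$, with sign $+1$ for those oriented as the boundary of the disc they bound and $-1$ for the others. Then $\delta(\partial Q)=0$ for an essential pair of pants, and $\delta(\partial Q)=\chi(Q)$ in a trivial step. Indeed, a disc gives $1$ and an annulus gives $0$. An inessential pair of pants is an annulus with a disc removed, and gives $-1$. The trivial steps thus contribute $\delta(\mu_N)-\delta(\mu_0)=0$.
\end{proof}

\begin{lem}\label{convert}
\begin{enumerate}
\item Every path of length $\lambda$ from $m$ to $fm$ comes from a sweep with $\mu_N=f\mu_0$, in which no $\mu_j$ has a null homotopic component and every $Q_j$ is an annulus or an essential pair of pants. Its trace has $\chi_-=\lambda$.
\item Every closed, oriented, embedded surface in the interior of $M_f$ is isotopic to the trace of a sweep.
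\item Any two multicurves in the class $h$ are joined by a sweep, up to isotopy. In particular, $\M(S;h)$ is connected.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), realise an edge by first adding $\pm\partial P$, and then cancelling adjacent, oppositely oriented parallel curves across the annuli between them. The last term is isotopic to $f\mu_0$, so $f$ can be chosen to make the two equal. The trace is made of $\lambda$ pairs of pants and some annuli.\\

For (2), make the projection to the circle a Morse function on the surface, with distinct critical values. At a centre, the level set changes by the boundary of a disc. At a saddle it changes by the boundary of a neighbourhood of a figure eight, which is a pair of pants because both surfaces are oriented. Between critical values the level set moves by an isotopy. These isotopies are absorbed by changing $f$ within its isotopy class.\\

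For (3), each multicurve is the preimage of a regular value under a map $(S,\partial S)\to(S^1,1)$. Homologous multicurves give maps that are homotopic rel boundary. A generic homotopy gives an oriented surface in $S\times[0,1]$ joining them, and the argument for (2) applies to it.
\end{proof}

\subsection{The lower bound}
The next lemma is stated for covers, so that it can be used in both theorems.

\begin{lem}\label{lower}
Let $p:\tilde S\to S$ be a finite cover, $\tilde f$ a lift of $f$, and $\tilde h$ a class fixed by $\tilde f$ with $p_*\tilde h=Dh$, where $D>0$. Every path in $\M(\tilde S;\tilde h)$ from a vertex $m$ to $\tilde f^nm$, $n\geq1$, has length at least $nD\,x_f(h)$.
\end{lem}
\begin{proof}
By Lemma \ref{convert}, a path of length $\lambda$ has a trace $\Sigma\subset M_{\tilde f^n}$ with $\chi_-(\Sigma)=\lambda$. Let $\xi$ be the image of $[\Sigma]$ under the covering $M_{\tilde f^n}\to M_f$. The preimage of a fibre consists of $n$ fibres, each of which meets $\Sigma$ in the class $\tilde h$. So $w(\xi)=nDh$, and Gabai's theorem gives $nD\,x_f(h)\leq x(\xi)\leq\lambda$.
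\end{proof}

\subsection{Shortest paths}
A path from $m$ to $fm$ has a trace representing some $\xi\in\Xi(f,h)$. By Lemmas \ref{sweep} and \ref{convert}, its signed length is $e(\xi)$ and its length is at least $x(\xi)$. Since $e$ is injective on $\Xi(f,h)$, the signed length determines $\xi$. Conversely, a norm minimising surface in a class $\xi\in\Xi(f,h)$ is a trace, and gives a path of signed length $e(\xi)$ and length at most $x(\xi)$. This proves part (1).\\

For part (2), it is enough to find $m$ and $r$ with
\begin{equation}\label{axis}
d_\M(m,f^rm)\leq r\,x_f(h).
\end{equation}
The rest then follows from the triangle inequality and Lemma \ref{lower}, applied to the trivial cover. If $S$ has boundary, part (1) gives \eqref{axis} with $r=1$.\\

Suppose $S$ is closed, and choose $\xi_0\in\Xi(f,h)$. By Thurston's theorem,
\[
\tfrac12x(\xi_0+t[S])=\max_i\,(a_i+b_it)
\]
for finitely many integers $a_i$ and $b_i$, with $|b_i|\leq\frac12x([S])\leq g-1$. This function of $t$ is convex and nonnegative. It is therefore constant, or attains its minimum where two lines of different slopes meet. In both cases there is a minimiser $t$ with $rt\in\Z$ for some $1\leq r\leq 2g-2$.\\

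Let $\pi:M_{f^r}\to M_f$ be the $r$-fold cyclic cover, and $\pi^!$ the transfer. Taking preimages of surfaces shows that $x(\pi^!\xi)\leq r\,x(\xi)$ for integral $\xi$, and hence for rational $\xi$. The class
\[
\pi^!(\xi_0+t[S])=\pi^!\xi_0+rt[S]
\]
lies in $\Xi(f^r,h)$ and has norm at most $r\,x_f(h)$. Part (1), applied to $f^r$, now gives \eqref{axis}. This completes the proof of Theorem \ref{exact}.\qed

\subsection{The Chillingworth class and separating twists}\label{recover}
On $S_{g,1}$, the Poincar\'e--Hopf theorem gives $\omega_X(\partial P)=-1$ for every pair of pants. So $\omega_X$ increases by one along each directed edge of $\M(S;h)$, and a path from $c$ to $\tau c$ has signed length $\omega_X(\tau c)-\omega_X(c)$. Thus $e(\xi)$ is the Chillingworth class of $\tau$ evaluated on $h$. On $S_g$ the same holds mod $2g-2$. An edge of $C(S;h)$ counts twice in $\M(S;h)$, so this gives the theorem of \cite{Irmer}, up to the overall convention for directing edges.

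\begin{proof}[Proof of Proposition \ref{twist}]
The class $h$ is represented by a multicurve disjoint from $s$. This is a vertex of $\M(S;h)$ fixed by $f$, so $x_f(h)=0$.\\

A connected curve missing $s$ has its class supported on one side of $s$. Hence every vertex of $C(S;h)$ crosses $s$, and has a projection to the arc graph of the annulus with core $s$. By Section 2.4 of \cite{MM}, the projections of two disjoint curves together have diameter at most one, while those of $c$ and $T_s^jc$ are at distance $|j|+O(1)$. So $d_C(c,T_s^jc)\geq|j|-O(1)$ for every vertex $c$, and the claim follows by subadditivity.
\end{proof}

\section{Proof of Theorem \ref{covers}}
Part (1) follows from Lemma \ref{lower}, because an edge of $C$ gives two edges of $\M$. For part (2), the geodesic of Theorem \ref{exact} is lifted to the cover. The lifted multicurves have few components compared with $D$, and these components are joined by bands to give connected curves. It then has to be shown that the detour is cheap. The distance estimate needed for this comes first.

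\subsection{Surgery along arcs}
In this subsection $S$ has genus at least three and any number of boundary components. All arcs lie in the interior of $S$. Suppose an arc meets an oriented 1-manifold only at its endpoints, and leaves from the same side at both ends. Surgery along the arc, that is, a band sum, preserves the orientation and the homology class. It splits one component into two, or joins two components into one. Note that a curve homologous to a nonseparating curve is nonseparating.

\begin{lem}\label{twoarcs}
Let $c$ be a nonseparating curve. Suppose surgery on $c$ along two disjoint arcs $y$ and $z$ gives a connected curve $c'$. If $y$ and $z$ leave from the same side of $c$, then $d_C(c,c')\leq1$. If they leave from opposite sides, then $d_C(c,c')\leq4$.
\end{lem}
\begin{proof}
In the first case, $c$ and $c'$ bound a connected surface of Euler characteristic $-2$, which has genus one.\\

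In the second case, a regular neighbourhood $W$ of $c\cup y\cup z$ is a sphere with four holes. Two boundary curves $a_1,a_2$ come from surgery along $y$, and the other two, $b_1,b_2$, from surgery along $z$. The curves $c$ and $c'$ are obtained from $a_1\cup a_2$ by surgery along disjoint arcs $\beta,\beta'\subset W$ joining $a_1$ to $a_2$. Here $\beta$ is the cocore of the band around $y$, and $\beta'$ is $z$. The same description holds with $b_1,b_2$ in place of $a_1,a_2$.\\

Suppose $S\setminus W$ is connected. Surger $a_1\cup a_2$ along an arc outside $W$ that joins $a_1$ to $a_2$. The resulting curve and $c$ bound two pairs of pants glued along $a_1\cup a_2$, so they are adjacent. The same is true for $c'$, and $d_C(c,c')\leq2$.\\

Otherwise, the genera of the components of $S\setminus W$ sum to at least $\operatorname{genus}(S)-2\geq1$. Choose a one holed torus outside $W$ and attach it to $W$ by a band. By symmetry, assume the band is attached to $b_1$. The result is a surface $W'$ of genus one with four boundary curves, which we still call $a_1,a_2,b_1,b_2$. For an arc $\alpha\subset W'$ joining $a_1$ to $a_2$, or $b_1$ to $b_2$, let $c(\alpha)$ be the curve obtained by surgering that pair along $\alpha$, oriented to be homologous to $c$.\\

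If $\alpha$ joins $a_1$ to $a_2$, $\gamma$ joins $b_1$ to $b_2$, and the two arcs are disjoint, then $c(\alpha)$ and $c(\gamma)$ are adjacent. This is because the surface between them is connected, and has Euler characteristic $\chi(W')+2=-2$.\\

Let $\eta$ be a nonseparating curve in the added torus. The component of $W'\setminus(\beta\cup\beta')$ containing $\eta$ meets both $a_1$ and $a_2$. It therefore contains an arc $\beta''$ from $a_1$ to $a_2$ that crosses $\eta$ exactly once. Since $\eta$ misses $\beta$ and $\beta'$, neither $\beta\cup\beta''$ nor $\beta'\cup\beta''$ separates $W'$. So there are arcs $\gamma$ and $\gamma'$ from $b_1$ to $b_2$ that miss $\beta\cup\beta''$ and $\beta'\cup\beta''$ respectively. Then
\[
c=c(\beta),\quad c(\gamma),\quad c(\beta''),\quad c(\gamma'),\quad c(\beta')=c'
\]
is a path of length four.
\end{proof}

\begin{lem}\label{exchange}
Let $c$ be a nonseparating curve. Suppose a connected curve $c'$ is obtained from $c$ by surgery along disjoint arcs, $a$ of them on one side of $c$ and $b$ on the other. Then
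\[
d_C(c,c')\leq\tfrac12(a+b)+3b.
\]
\end{lem}
\begin{proof}
Choose any one of the arcs. Surgery along it splits $c$ into two components. As $c'$ is connected, some other arc joins these components. Surgery along these two arcs gives a connected curve, to which the remaining arcs are attached on the same sides as before. Repeating this, $c'$ is reached in $(a+b)/2$ steps. At most $b$ of the steps use arcs on opposite sides. Now apply Lemma \ref{twoarcs}.
\end{proof}

\begin{lem}\label{regions}
Let $c$ and $c'$ be transverse nonseparating curves with $I$ points of intersection. Suppose $c'-c=\partial A-\partial B$, where $A,B\subset\operatorname{int}S$ are compact subsurfaces with corners and with disjoint interiors, each a union of closed complementary regions of $c\cup c'$. Put $a=I/2-\chi(A)$ and $b=I/2-\chi(B)$. Then $d_C(c,c')\leq\frac12(a+b)+3b$.
\end{lem}
\begin{proof}
The function $1_A-1_B$ jumps by one across each curve. Around a point of intersection it must take the values $1,0,-1,0$. So each such point is one corner of $A$ and one corner of $B$. Also, $A$ is attached to one side of $c$ and $B$ to the other.\\

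Let $R$ be a component of $A$ or $B$. Its boundary meets both $c$ and $c'$, since neither curve separates. Hence $R$ has a handle decomposition relative to $R\cap c$ with only 1-handles, and their number is $\chi(R\cap c)-\chi(R)$. Surgery along the cores of these handles replaces $R\cap c$ by $R\cap c'$, up to isotopy fixing the corners. Doing this in every $R$ turns $c$ into $c'$. Since $\chi(A\cap c)=\chi(B\cap c)=I/2$, there are $a$ arcs in $A$ and $b$ arcs in $B$. Lemma \ref{exchange} applies.
\end{proof}

\subsection{The infinite cyclic cover}\label{cyclic}
Return to the setting of Theorem \ref{covers}. Let $\hat S\to S$ be the infinite cyclic cover dual to $h$, with deck group generated by $T$. It is a chain of copies $\hat S_i=T^i\hat S_0$ of $S$ cut along $c$. Write $\hat S_{[i,j]}$ for $\hat S_i\cup\dots\cup\hat S_j$.\\

Let $\check S$ be the cover with fundamental group $\pi_1\hat S\cap\pi_1\tilde S$. It is a regular cover of $\hat S$ of degree $D$, whose deck group $\Gamma$ is the image of $\pi_1\hat S$ in the deck group of $p$. It is also an infinite cyclic cover of $\tilde S$, with a generating deck transformation that covers $T^k$. Consequently,
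\begin{equation}\label{embeds}
\text{the preimage of $\hat S_{[i,j]}$ in $\check S$ embeds in $\tilde S$ if $j-i+1<k$.}
\end{equation}
The preimage in $\check S$ of a set $Z\subset\hat S$ is denoted by $\check Z$.

\begin{lem}\label{window}
Let $L=\lceil\log_2D\rceil$. For every $i$, the preimage of $\hat S_{[i,i+L]}$ in $\check S$ is connected.
\end{lem}
\begin{proof}
Let $t$ be the element of the deck group of $p$ given by a loop that crosses $c$ once, in the direction of $T$. Let $\Gamma_j\subset\Gamma$ be the image of $\pi_1\hat S_{[0,j]}$. By van Kampen's theorem, $\Gamma_j$ is generated by the groups $t^i\Gamma_0t^{-i}$ with $0\leq i\leq j$, and $\Gamma$ is generated by these groups with $i\in\Z$.\\

If $\Gamma_{j+1}=\Gamma_j$, then $t\Gamma_jt^{-1}\subset\Gamma_j$. By finiteness $t$ normalises $\Gamma_j$, so $\Gamma_j=\Gamma$. The order of $\Gamma_j$ therefore at least doubles at each step until $\Gamma$ is reached, and $\Gamma_L=\Gamma$. The image of $\pi_1\hat S_{[i,i+L]}$ is $t^i\Gamma_Lt^{-i}=\Gamma$.
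\end{proof}

\textbf{Cuts.} Let $\mu$ be a closed oriented 1-manifold in the class $h$. On the complement of its preimage in $\hat S$ there is a locally constant integer valued function $u$ that increases by one on crossing from right to left. It is unique up to a constant. Choose $T$ so that $u\circ T=u-1$. The closure $U$ of $\{u\geq0\}$ is called a \textit{cut} of $\mu$. It contains $\hat S_i$ for $i\ll0$ and misses $\hat S_i$ for $i\gg0$. We write $\partial U$ for its frontier in $\hat S$. Each component of $\mu$ has algebraic intersection number zero with $h$, so it lifts to closed curves, and exactly one of these lies in $\partial U$.\\

For a sweep, choose $u_j$ to be $u_{j-1}$ plus $\epsilon_j$ times the indicator function of the preimage of $Q_j$. The surface $Q_j$ lifts homeomorphically, and $u_{j-1}$ takes each integer value on exactly one lift. So the cut $U_j$ is obtained from $U_{j-1}$ by adding or removing a single lift of $Q_j$.\\

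\textbf{Independence of choices.} When $\mu=c$, the image of $\partial\check U$ in $\tilde S$ represents $\tilde h$, up to a deck transformation. By Lemma \ref{convert}(3) and the previous paragraph, the same is true for every multicurve $\mu$ in the class $h$. In particular, any lift of $f$ takes $\tilde h$ to a translate of $\tilde h$, so some lift fixes $\tilde h$. Translates of $\tilde h$ give isomorphic graphs, on which the lifts of $f$ correspond by conjugation.\\

Finally, let $F_1$ and $F_2$ be lifts of the same map. The deck transformations $F_1^{-n}F_2^n$ cannot all be different, so $F_1$ and $F_2$ have a common positive power. If both fix $\tilde h$, they therefore have the same stable length.

\subsection{Making the multicurves connected}
First some data are chosen in $\hat S$. They depend on $f$ and $h$, but not on $\tilde S$. From now on $K$ denotes constants that depend only on these data.\\

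By Theorem \ref{exact} and Lemma \ref{convert}, there are a power $F=f^r$ and a sweep $\mu_0,\ldots,\mu_N=F\mu_0$ in the class $h$, without null homotopic components, such that
\begin{equation}\label{total}
\sum_j|\chi(Q_j)|=r\,x_f(h).
\end{equation}
By repeating terms, with $Q_j$ empty, we can assume that $N$ is even and positive. Let $\mathcal F$ be the set of all components of the $\mu_j$. Let $U_0,\ldots,U_N$ be the associated cuts, and $\hat F$ the lift of $F$ with $\hat FU_0=U_N$. It commutes with $T$, so it changes the index $i$ of $\hat S_i$ by a bounded amount.\\

For each $j<N$, choose finitely many disjoint arcs that meet $\partial U_j$ exactly in their endpoints, and whose union with $\partial U_j$ is connected. Each of them lies inside $U_j$ or outside $U_j$. For $j=N$, use the images under $\hat F$ of the arcs for $j=0$. Put $E^+=\hat S_{[J,\infty)}$ and $E^-=\hat S_{(-\infty,-J]}$, with $J$ so large that
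\begin{itemize}
\item $E^+$ and $\hat FE^+$ miss all the $U_j$ and all the arcs;
\item $E^-$ lies in the interior of every $U_j$ and misses all the arcs.
\end{itemize}
For each $j<N$, add one further arc, the \textit{tail}, which starts on $\partial U_j$ and is disjoint from the other arcs chosen for $j$. For even $j$ it runs outside $U_j$, and stops on first reaching $E^+$. For odd $j$ it runs inside $U_j$, and stops on first reaching $E^-$. The tail for $j=N$ is the image under $\hat F$ of the tail for $j=0$.\\

Now fix the cover $\tilde S$, and let $\nu$ be the largest number of components of any $\partial\check U_j$. A component of $\partial U_j$ has at most $D/q$ components in its preimage, so
\begin{equation}\label{few}
\nu\leq KD/q.
\end{equation}
With $L$ as in Lemma \ref{window}, define the \textit{zone} of $j$ by
\[
Z_j=\hat S_{[J,J+L]}\ \text{ for even }j<N,\qquad Z_j=\hat S_{[-J-L,-J]}\ \text{ for odd }j,
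\]
and $Z_N=\hat FZ_0$. The zones alternate between the two ends of $\hat S$. As a result, $Z_j$ misses the frontiers, arcs, tails and zones of both $j-1$ and $j+1$.\\

For $j<N$, consider the graph with a vertex for each component of $\partial\check U_j$, and one more vertex for $\check Z_j$. Its edges are the lifts of the arcs chosen for $j$, including the tail. The graph is connected, since in $\hat S$ every component of $\partial U_j$ is joined to $Z_j$ through $\partial U_j$ and these arcs, and such a path lifts from any starting point. Choose a spanning tree. It has at most $\nu$ edges.\\

By Lemma \ref{window}, $\check Z_j$ is connected. So the tails in the tree can be prolonged disjointly inside $\check Z_j$ to end on a small disc $\Delta_j\subset\operatorname{int}\check Z_j$. Thicken the arcs of the tree to thin bands, which outside $\check Z_j$ are lifts of fixed bands in $\hat S$. Form $V_j$ from $\check U_j$ as follows: of the bands and the disc $\Delta_j$, add those that lie outside $\check U_j$ and remove those that lie inside. The frontier $c_j$ of $V_j$ is a band sum of circles along a tree. It is therefore a single curve, and it is homologous to $\partial\check U_j$.\\

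Since $F$ preserves the normal subgroups $\pi_1\hat S$ and $\pi_1\tilde S$, the map $\hat F$ has a lift $\check F$ to $\check S$, which covers a lift $\tilde F$ of $F$ to $\tilde S$. Put $V_N=\check FV_0$ and $c_N=\check Fc_0$. Then $V_N$ is obtained from $\check U_N$ by the same construction, using the data for $j=N$.\\

All of the curves $c_j$, and the regions between them, lie over $\hat S_{[-K-L,K+L]}$. By \eqref{embeds} and the hypothesis $k\geq2\log_2D+K$, with the constant in the hypothesis taken large enough, this part of $\check S$ embeds in $\tilde S$. So the $c_j$ can be regarded as simple closed curves in $\tilde S$, with $c_N=\tilde Fc_0$. By Subsection \ref{cyclic}, we may assume that their homology class is $\tilde h$. They are nonseparating, because $\tilde h$ has algebraic intersection number $\pm D$ with the preimage of a curve that crosses $c$ once.

\subsection{Counting edges}

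\begin{lem}\label{step}
For $1\leq j\leq N$,
\[
d_C(c_{j-1},c_j)\leq\frac D2|\chi(Q_j)|+K\nu.
\]
\end{lem}
\begin{proof}
The cuts $U_{j-1}$ and $U_j$ are nested. Call the smaller one $U$ and the larger one $U'$, and let $V$ and $V'$ be the corresponding regions in $\check S$. Move $U'$ and its arcs by a small isotopy of $\hat S$, so that $U\subset\operatorname{int}U'$ and the two systems of frontiers and arcs are in general position. This isotopy is compactly supported away from the zones, and is chosen independently of $\tilde S$. It does not change the isotopy class of the frontier of $V'$ in $\tilde S$. The region $R$ between $\partial\check U$ and $\partial\check U'$ now has Euler characteristic $D\chi(Q_j)$.\\

Let $Y$ be the union of the bands and discs used to form $V$ and $V'$. There are at most $2\nu$ bands and two discs. Outside the zones, each band is a lift of one of finitely many bands in $\hat S$. It therefore crosses the bands and the frontier of the other system a bounded number of times. Inside its own zone, a band crosses nothing, and neither does a disc. Since $\partial\check U$ and $\partial\check U'$ are disjoint, the number $I$ of points in $c_{j-1}\cap c_j$ is at most $K\nu$.\\

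For the same reason, the boundaries of the bands and discs, together with $\partial\check U$ and $\partial\check U'$, divide $Y$ into a cell complex with at most $K\nu$ cells. Let $A$ and $B$ be the closures of $V'\setminus V$ and $V\setminus V'$. Outside $Y$, the set $B$ is empty and $A$ agrees with $R$. Each of $A$, $B$ and $R$ meets $Y$ in a subcomplex. By additivity of Euler characteristic,
\[
|\chi(B)|\leq K\nu,\qquad|\chi(A)-D\chi(Q_j)|\leq K\nu.
\]
The surfaces $A$ and $B$ miss the boundary of $\tilde S$, and $\partial V'-\partial V=\partial A-\partial B$. So Lemma \ref{regions} applies in $\tilde S$, which has genus at least three, with
\[
a\leq D|\chi(Q_j)|+K\nu\qquad\text{and}\qquad b\leq K\nu.
\]
This gives the stated bound.
\end{proof}

Summing over $j$, and using \eqref{total} and \eqref{few},
\[
d_C(c_0,\tilde Fc_0)\leq\frac{rD}{2}\,x_f(h)+\frac{KD}{q}.
\]
The maps $\tilde F$ and $\tilde f^r$ are lifts of $f^r$ that fix $\tilde h$, so they have the same stable length. Hence $r\ell_C(\tilde f,\tilde h)\leq d_C(c_0,\tilde Fc_0)$, and part (2) follows.

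\subsection{Homology covers}
Let $S'$ be the mod 2 homology cover of $S$. The covers $\tilde S_n\to S$ are characteristic, so they are regular and $f$ lifts to them. Algebraic intersection with $h$ maps $\pi_1S'$ onto $2\Z$, and $\pi_1\tilde S_n$ onto $2n\Z$. Thus $k=2n$. The degree of $\tilde S_n\to S$ is $2^{2g}n^{b_1(S')}$, so the condition $k\geq2\log_2D_n+K$ holds for all large $n$.\\

It remains to show that $q=n$ can be used. Let $\gamma$ be a simple closed curve in $S$ that is not null homotopic, and $\gamma'$ a component of its preimage in $S'$. Then $\gamma'$ is not null homologous, as is seen in three cases.
\begin{itemize}
\item If $\gamma$ is nonseparating, then $\gamma'$ projects to a nonzero multiple of $[\gamma]$.
\item If $\gamma$ separates $S$ into two pieces of positive genus, then $H_1(S;\Z/2)$ is the direct sum of two nonzero subgroups carried by the pieces. The graph dual to the preimage of $\gamma$ is the complete bipartite graph on the cosets of these subgroups. No edge separates this graph, so $\gamma'$ is nonseparating.
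\item If $\gamma$ is parallel to $\partial S$, then $\gamma'$ is parallel to one of the $2^{2g}$ boundary components of $S'$.
\end{itemize}
In each case, $\gamma'$ is crossed exactly once by a curve or a properly embedded arc. Its class therefore has order $n$ in $H_1(S';\Z/n)$, and $\gamma$ has order at least $n$ in the deck group of $\tilde S_n\to S$. Part (3) now follows from parts (1) and (2), and the proof of Theorem \ref{covers} is complete.\qed

\end{document}
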